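# A short proof that universality of ptNFAs is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masopust and Krötzsch proved that universality is PSPACE-complete for ptNFAs: nondeterministic automata that are complete, partially ordered, self-loop deterministic and confluent. We give a short proof directly from Turing machines. The automaton is defined by one four-line rule, and its set of active states is a machine configuration together with a binary clock. The word $aabb$ always witnesses confluence.

## 1. The theorem

An NFA has a finite set of states, an alphabet $\Sigma$, a transition function $\delta$, a set $I$ of initial states and a set $F$ of final states. It accepts $w$ if $\delta(I,w)\cap F\neq\emptyset$, and it is *universal* if it accepts every word in $\Sigma^*$. Following [7], it is a *ptNFA* if it is

- *complete:* $\delta(f,a)\neq\emptyset$ for every state $f$ and letter $a$;
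- *partially ordered:* its only cycles are self-loops;
- *self-loop deterministic:* $f\in\delta(f,a)$ implies $\delta(f,a)=\{f\}$;
- *confluent:* whenever $g\in\delta(f,a)$ and $h\in\delta(f,b)$, where possibly $a=b$, some $w\in\{a,b\}^*$ satisfies $\delta(g,w)\cap\delta(h,w)\neq\emptyset$.

These automata recognize exactly the piecewise testable languages [5, 7, 8].

**Theorem 1** (Masopust and Krötzsch [6, 7]). *Universality of ptNFAs is PSPACE-complete.*

The alphabet is part of the input. For a fixed alphabet with at least two letters, the problem is coNP-complete [7].

### Previous proofs

Universality is PSPACE-complete for general NFAs [9]. The textbook reduction [1] writes a computation as a sequence of configurations and accepts every word that contains an error. Krötzsch, Masopust and Thomazo [4] adapted it to self-loop deterministic partially ordered NFAs. Masopust and Krötzsch [6, 7] then added completeness and confluence.

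Their proof [7, Section 3.2] is the only proof of Theorem 1 that I know of. It recursively constructs a two-parameter family of automata, each rejecting a single long word, and establishes further properties of these words and automata. It then builds detectors for seven kinds of error. Most detectors are attached to a copy of the long-word automaton and completed through it, and one must show that this does not make them accept the correct computation.

### What is new

The proof below is new in three respects.

1. A letter describes a machine step, and the active states store the configuration. This removes the configuration encodings, separators, padding and separate error detectors.
2. Ordinary binary increment replaces the recursive long-word construction. Clock cells and tape cells are handled by the same simulation claim, so the clock needs no separate analysis.
3. Confluence follows directly from the fact that no step can be performed twice in a row. The unique-maximal-state characterization of ptNFAs is not needed.

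Section 2 contains the whole proof. It uses only the standard Turing machine model and, for membership, Savitch's theorem. For a machine using space $m$, the automaton has $O(m)$ states and $O(m^2)$ letters. In [7] there are $O(m)$ letters, but the long-word automaton alone has $\Theta(m^2)$ states.

Section 3 gives two by-products that are not needed for Theorem 1.

### Borrowed ideas

Running a counter in one component of the alphabet comes from [4]. Sending unwanted runs to non-final counter states comes from [6, 7]. The transitions among our states $0_i$ are those of an automaton of Masopust and Thomazo [8], which Masopust [5] combined with its mirror image to prove a lower bound on DFA depth. Describing a machine step by the facts it deletes and adds is standard for planning problems [2] and 1-safe Petri nets [3].

## 2. Proof of Theorem 1

For membership, guess a rejected word letter by letter, storing only the current set of states. Savitch's theorem and closure under complement put universality in PSPACE.

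For hardness, fix a language in PSPACE and a deterministic one-tape machine $M$ deciding it. Let $Q$ be its set of control states, $T$ its tape alphabet and $q_{\rm acc}$ its accepting state, in which it halts. We may assume that the head moves left or right at every step. On input $x$, the machine uses only tape cells $1,\dots,m$, where $m$ is a polynomial in $|x|$.

We construct a ptNFA $\mathcal A$ that rejects some word if and only if $M$ accepts $x$. This suffices because PSPACE is closed under complement.

**The idea.** We would like one state for each statement "cell $j$ holds $\gamma$". Transitions from old cell contents to new ones would create cycles. So we add a binary clock, each increment of which turns exactly one $0$ into a $1$. The state for that $0$ branches into all the new statements, and all the old statements merge into the state for that $1$. The states can then be ordered: zeros, tape, ones.

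### Facts and letters

Write configurations of $M$ as words of length $m$ over $\Gamma=T\cup(Q\times T)$, where the unique symbol from $Q\times T$ marks the head. Put $n=m\lceil\log_2|\Gamma|\rceil$. An accepting computation repeats no configuration, so it has fewer than $2^n$ steps.

Add $n$ *clock cells*, each holding one bit, with clock cell $1$ the least significant. A *fact* is one of the following:

- $(j,\gamma)$ with $1\le j\le m$ and $\gamma\in\Gamma$, meaning "tape cell $j$ holds $\gamma$";
- $0_i$ or $1_i$ with $1\le i\le n$, meaning "clock cell $i$ holds $0$" or "clock cell $i$ holds $1$".

A configuration $C$ and a time $0\le t<2^n$ determine a *snapshot* $[C,t]$, the set of true facts. It contains exactly one fact about each cell.

A *letter* $a$ consists of

- an instruction $(q,c)\mapsto(q',c',d)$ of $M$, where $d=\pm1$;
- a position $j$ with $j,\,j+d\in\{1,\dots,m\}$;
- a symbol $e\in T$ and an index $i\in\{1,\dots,n\}$.

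For this letter, define

$$
\begin{aligned}
\mathrm{old}(a)&=\{\,(j,(q,c)),\ (j+d,e)\,\}\ \cup\ \{\,0_i,\ 1_{i-1},\dots,1_1\,\},\\
\mathrm{new}(a)&=\{\,(j,c'),\ (j+d,(q',e))\,\}\ \cup\ \{\,1_i,\ 0_{i-1},\dots,0_1\,\}.
\end{aligned}
$$

These two sets are disjoint. They concern the same $i+2$ cells, and each has one fact about each of these cells.

Call $a$ *enabled* in a snapshot $X$ if $\mathrm{old}(a)\subseteq X$. Replacing $\mathrm{old}(a)$ by $\mathrm{new}(a)$ then performs one step of $M$ and adds one to the clock. Conversely, if $C$ has a successor and $t<2^n-1$, then some letter is enabled in $[C,t]$: take the step that $M$ performs, and let $i$ be the position of the lowest $0$ of $t$.

### The automaton

The states of $\mathcal A$ are the facts and one more state $\top$. The initial set is $I=[C_0,0]$, where $C_0$ is the initial configuration on $x$. The final states are $\top$ and the facts $(j,(q,c))$ with $q\neq q_{\rm acc}$. Thus $[C,t]$ contains no final state exactly when $C$ is accepting.

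For a letter $a$ with index $i$, let $D(a)$ consist of $\top$ and all facts about the $i+2$ cells that $a$ changes. Set

$$
\delta(f,a)=
\begin{cases}
\mathrm{new}(a)&\text{if } f=0_i,\\
\{1_i\}&\text{if } f\in \mathrm{old}(a)\setminus\{0_i\},\\
\{\top\}&\text{if } f\in D(a)\setminus \mathrm{old}(a),\\
\{f\}&\text{if } f\notin D(a).
\end{cases}
\tag{1}
$$

In particular, $\top$ is a final sink. There are $m|\Gamma|+2n+1$ states and $O(mn)$ letters, and $\mathcal A$ is computable from $x$ in logarithmic space.

**Claim 1.** *$\mathcal A$ is a ptNFA.*

*Proof.* Every set in (1) is nonempty, so $\mathcal A$ is complete. Order the states as

$$
0_n<\dots<0_1<\text{(tape facts, in any order)}<1_1<\dots<1_n<\top .
$$

All transitions in the first two lines of (1) go strictly upward. In the last two lines, the only successor is $\top$ or $f$ itself. So $\mathcal A$ is partially ordered and self-loop deterministic.

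A letter $a$ fixes every state outside $D(a)$. It maps $D(a)$ into $\mathrm{new}(a)\cup\{\top\}$, which is a subset of $D(a)\setminus\mathrm{old}(a)$. Hence $aa$ sends every state of $D(a)$ to $\top$.

Now let $g\in\delta(f,a)$ and $h\in\delta(f,b)$, and put $U=D(a)\cup D(b)$. If $f\notin U$, then $g=h=f$ and any word witnesses confluence. Otherwise $g,h\in U$. A state of $U$ is either sent to $\top$ by $aa$, or fixed by $aa$ and then sent to $\top$ by $bb$. Therefore $\delta(g,aabb)=\delta(h,aabb)=\{\top\}$. ∎

**Claim 2.** *Let $X$ be a snapshot. If $a$ is enabled in $X$, then $\delta(X,a)=(X\setminus\mathrm{old}(a))\cup\mathrm{new}(a)$. Otherwise $\top\in\delta(X,a)$.*

*Proof.* Suppose $a$ is enabled. Then $X\cap D(a)=\mathrm{old}(a)$, since $X$ has one fact per cell. The first two lines of (1) map $\mathrm{old}(a)$ onto $\mathrm{new}(a)$, because $1_i\in\mathrm{new}(a)$. The last line fixes the rest of $X$.

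Suppose $a$ is not enabled. Then $X$ disagrees with $\mathrm{old}(a)$ about some cell. The fact of $X$ about that cell lies in $D(a)\setminus\mathrm{old}(a)$, so it goes to $\top$. ∎

### Correctness

Suppose $M$ accepts $x$ by the computation $C_0,\dots,C_\ell$. Since $\ell<2^n$, for each $t<\ell$ some letter $a_t$ is enabled in $[C_t,t]$. By Claim 2, $\delta(I,a_0\cdots a_{\ell-1})=[C_\ell,\ell]$. This set contains no final state, so $\mathcal A$ rejects the word.

Conversely, suppose $\mathcal A$ rejects $w$. No prefix of $w$ reaches the final sink $\top$. By Claim 2 and induction, each letter of $w$ is enabled when it is read, and $\delta(I,w)=[C,|w|]$, where $C$ is the configuration of $M$ after $|w|$ steps. This set contains no final state, so $C$ is accepting.

This proves Theorem 1. ∎

## 3. Two by-products

### Restricted instances

**Corollary 2.** *Universality remains PSPACE-hard for ptNFAs that have one initial state, reject at most one word, and have, for each letter, at most one state with several successors.*

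*Proof.* At most one letter is enabled in any snapshot, and none is enabled once $M$ has accepted. So $\mathcal A$ rejects at most one word. By (1), only the state $0_i$ branches under a letter with index $i$.

Add a final state $\iota$ and make it the only initial state. Add a letter $\#$ with $\delta(\iota,\#)=[C_0,0]$, and send all other new transitions to $\top$. The rejected words are now the words $\#w$ with $w$ rejected by $\mathcal A$.

Put $\iota$ first in the order, add it to every $D(a)$, and let $D(\#)$ contain all states. Each letter $a$ still maps $D(a)$ into itself and fixes all other states, and $aa$ still sends $D(a)$ to $\top$. So the proof of Claim 1 applies. ∎

### The clock is optimal up to a factor of two

The long-word automaton used in [7] has $n(2n+1)+1$ states and rejects one word, of length $\binom{2n}{n}-1$. With $N$ states, this length is $2^{\Theta(\sqrt N)}$. Our clock reaches $\Theta(2^{N/2})$, which is the best possible order.

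**Proposition 3.** *For every $n\ge1$, some ptNFA with $2n+1$ states and $n$ letters rejects exactly one word, of length $2^n-1$. Every non-universal ptNFA with $2n+1$ states rejects a word of length at most $2(2^n-1)$.*

*Proof.* For the first statement, omit the tape from the construction. A letter is then just an index $i$, and the initial set is $\{0_1,\dots,0_n\}$. Make $\top,0_1,\dots,0_n$ final. Claims 1 and 2 hold with the same proofs. So the only rejected word is the sequence of increments from $0$ to $2^n-1$.

For the second statement, order the $N=2n+1$ states so that no transition goes downward. Let $U$ be the first $n$ states and $V$ the other $n+1$. Let $a_1\cdots a_\ell$ be a shortest rejected word. Put $R_t=\delta(I,a_1\cdots a_t)$, and let $B_t$ be the set of states from which $a_{t+1}\cdots a_\ell$ is accepted. Then $R_t\cap B_t=\emptyset$ for all $t$.

Deleting $a_t$ gives an accepted word, so some state lies in $R_{t-1}\cap B_t$. That state lies in neither $R_t$ nor $B_{t-1}$. Hence every step changes $R_t\cap U$ or $B_t\cap V$. It suffices to show that each of these sets changes at most $2^n-1$ times.

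*Changes of $R_t\cap U$.* Suppose this set changes at step $t$. Then the first state $f\in R_{t-1}$ with $\delta(f,a_t)\ne\{f\}$ exists and lies in $U$. By the ordering and self-loop determinism, $f\notin R_t$, and $R_t$ agrees with $R_{t-1}$ below $f$. So every change lexicographically decreases the $n$-bit characteristic vector of $R_t\cap U$.

*Changes of $B_t\cap V$.* The last state is a sink, so it lies in every $B_t$ or in none. Thus $B_t\cap V$ takes at most $2^n$ values. We show that it never returns to a value it has left.

Suppose $r<s<t$ and $B_r\cap V=B_t\cap V$. Put

$$
z=a_{r+1}\cdots a_t,\qquad v=a_{s+1}\cdots a_t,\qquad y=a_{t+1}\cdots a_\ell .
$$

Newman's lemma [10] says that, under a terminating and locally confluent relation, every element has a unique irreducible descendant. It applies to the non-loop transitions labelled by letters of $z$. So, using these letters, each state $f$ reaches exactly one state $f^*$ fixed by all of them. Reading $z$ forces a run to leave any state that is not so fixed. Therefore $\delta(f,z^N)=\delta(f,vz^N)=\{f^*\}$.

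Write $w\equiv w'$ if $w$ and $w'$ are accepted from the same states of $V$. No transition leaves $V$, so $w\equiv w'$ implies $uw\equiv uw'$ for every word $u$. Our assumption says $y\equiv zy$, and hence

$$
y\equiv z^Ny\equiv vz^Ny\equiv vy .
$$

That is, $B_s\cap V=B_t\cap V$. ∎
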